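\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem 1.1a}
\newtheorem*{thmb}{Theorem 1.1b}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Norm}[1]{\Bigl\|#1\Bigr\|}
\newcommand{\SCP}[2]{\mathrm{(SCP)}_{(#1,#2)}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title{A direct proof of the stochastic Datko-Pazy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

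\begin{abstract}
Haak, van Neerven and Veraar proved that if all orbits of a strongly
continuous semigroup on a Banach space are $\ga$-radonifying, then they remain
so after multiplication by $e^{\eps t}$ for some $\eps>0$. We give a short
proof which makes no use of the resolvent. By squaring the Fourier coefficients
of the semigroup on one bounded interval, we show that a sufficiently long time
step halves the $\ga$-norm of every orbit segment of a suitable length.

\medskip
\noindent{\bf Subject classifications:} Primary: 47D06, Secondary: 46B09, 60H15.

\noindent{\bf Key words:} Datko-Pazy theorem, $\ga$-radonifying operators,
Fourier series, invariant measures.
\end{abstract}

\maketitle

\section{Introduction}

Let $(T(t))_{t\ge0}$ be a strongly continuous semigroup, with generator $A$, on
a real or complex Banach space $E$. By a classical theorem of Datko
\cite{Datko} and Pazy \cite{Pazy}, integrability of the orbits improves itself:
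if $1\le p<\infty$ and every orbit lies in $L^p(\RR_+,E)$, then the same is true
of the semigroup $(e^{\eps t}T(t))_{t\ge 0}$ for some $\eps>0$.

Haak, van Neerven and Veraar \cite{HNV} obtained the following analogue, in
which $L^p(\RR_+,E)$ is replaced by the space $\ga(\RR_+,E)$ of functions
representing $\ga$-radonifying operators (see Section~\ref{sec:2}). The purpose
of this note is to give a simpler proof.

\begin{thma}[Stochastic Datko-Pazy theorem for orbits]
For every strongly continuous semigroup $(T(t))_{t\ge0}$ on a Banach space $E$,
these two conditions are equivalent:
\begin{enumerate}
\item Every orbit $T(\cdot)x$ lies in $\ga(\RR_+,E)$.
\item For some $\eps>0$, every weighted orbit $t\mapsto e^{\eps t}T(t)x$ lies in
$\ga(\RR_+,E)$.
\end{enumerate}
\end{thma}

The theorem owes its name to the stochastic Cauchy problem
\[
\SCP{A}{B}\qquad dU(t)=AU(t)\,dt+B\,dW_H(t),\quad t\ge0,\qquad U(0)=0,
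\]
where $W_H$ is a cylindrical Brownian motion over a nonzero separable Hilbert
space $H$ and $B\in\cB(H,E)$. In the terminology of \cite{NW05,NW06}, it takes
the following form.

\begin{thmb}[Stochastic Datko-Pazy theorem for invariant measures]
These two conditions are equivalent:
\begin{enumerate}
\item $\SCP{A}{B}$ has an invariant measure whenever $B$ has rank one.
\item For some $\eps>0$, $\SCP{A+\eps}{B}$ has an invariant measure whenever $B$
has rank one.
\end{enumerate}
\end{thmb}

The proof in \cite{HNV}, the only earlier one known to us, has three stages.
First, estimates for Riesz sequences of damped exponentials are combined with
the proof of a theorem of van Neerven and Weis \cite[Theorem 3.4]{NW06} to give
$R$-bounds for the resolvent on the half-planes
$\operatorname{Re}\lambda\ge\delta>0$. Next, these bounds are continued across
the imaginary axis. Finally, one perturbs the resolvent and returns to the
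semigroup by means of the multiplier theorem of Kalton and Weis \cite{KWsq} and
the Fourier transform on $\ga(\RR,E)$. This route also yields results on
resolvents and on general bounded perturbations, which we do not revisit.

We replace the three stages by one inequality. If
$p(x):=\norm{T(\cdot)x}_{\ga((0,2\tau),E)}$ satisfies $p(x)\le M\norm{x}$ for all
$x\in E$, then
\[
p(T(\tau)x)\le \frac{4M}{\sqrt{\pi\tau}}\,p(x).
\]
Under condition (a), $M$ can be chosen independently of $\tau$. It then remains
to take $\tau$ large and sum a geometric series.

Two ideas are borrowed. Lemma~\ref{lem:random} is a Gaussian form of the known
principle that bounds on random sums of operators imply $R$-boundedness. This
principle also underlies \cite[Theorem 3.4]{NW06}; compare
\cite[Section 3]{KWsum}. We include the short proof. The use of Fourier
analysis on finite pieces of orbits is familiar from the Gearhart-Pr\"uss
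theorem in Hilbert space \cite{Pruss,HS}, and formula \eqref{eq:square} below is
a truncated version of the standard identity
$\int_0^tT(t-s)T(s)x\,ds=tT(t)x$.

\section{Gaussian sums and $\ga$-radonifying operators}\label{sec:2}

We work with complex scalars; the real case is reduced to this one in
Remark~\ref{rem:real}. Let $(\ga_n)$ be independent standard complex Gaussian
variables on a probability space $\Om$. They are rotation invariant, with
$\EE|\ga_n|^2=1$ and $\EE|\ga_n|=\sqrt{\pi}/2$.

Let $\cH$ be a separable Hilbert space with orthonormal basis $(h_n)$. An
operator $R\in\cB(\cH,E)$ is \emph{$\ga$-radonifying} if $\sum_n\ga_nRh_n$
converges in $L^2(\Om,E)$, and then
\[
\norm{R}_{\ga(\cH,E)}:=\Norm{\sum_n\ga_nRh_n}_{L^2(\Om,E)}.
\]
We need only the first properties of this notion \cite[Section 9.1]{HNVW}. The
definition and the norm do not depend on the basis. The space $\ga(\cH,E)$ is
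complete, and its norm dominates both the operator norm and the norms of the
partial sums of the series. If $V:\cH'\to\cH$ is a bounded operator between
separable Hilbert spaces, then $RV\in\ga(\cH',E)$ and
$\norm{RV}_{\ga(\cH',E)}\le\norm{R}_{\ga(\cH,E)}\norm{V}$ (the \emph{ideal
property}).

For an interval $I$, a strongly measurable function $\phi:I\to E$ belongs to
$\ga(I,E)$ if the Pettis integral $R_\phi f:=\int_If(t)\phi(t)\,dt$ defines an
operator in $\ga(L^2(I),E)$. The norm of $\phi$ is that of $R_\phi$. By the ideal
property, translation and extension by zero preserve this norm, and
\begin{equation}\label{eq:mult}
\norm{g\phi}_{\ga(J,E)}\le\norm{g}_{L^\infty(J)}\norm{\phi}_{\ga(I,E)}
\end{equation}
for intervals $J\subseteq I$ and scalar functions $g\in L^\infty(J)$.

If $I$ is partitioned into countably many intervals $I_k$, then
\begin{equation}\label{eq:sum}
\norm{\phi}_{\ga(I,E)}\le\sum_k\norm{\phi}_{\ga(I_k,E)},
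\end{equation}
and finiteness of the right-hand side implies $\phi\in\ga(I,E)$. Indeed,
$R:=\sum_kR_{\mathbf 1_{I_k}\phi}$ then converges in $\ga(L^2(I),E)$. For
$x^*\in E^*$ we have
$\norm{\langle\phi,x^*\rangle}_{L^2(I_k)}\le\norm{\phi}_{\ga(I_k,E)}\norm{x^*}$.
Hence $\langle\phi,x^*\rangle\in L^2(I)$ and
$\langle Rf,x^*\rangle=\int_If\langle\phi,x^*\rangle\,dt$ for all $f\in L^2(I)$,
which means that $R=R_\phi$.

\begin{remark}\label{rem:real}
Real Gaussian variables, as in \cite{HNV}, give the same spaces. To see this,
write $\ga_n=(g_n+ig_n')/\sqrt2$ with independent real standard Gaussians. By the
triangle inequality and by conditioning on $(g_n)$, the $L^2$-norms of finite
sums $\sum\ga_nx_n$ and $\sum g_nx_n$ agree up to a factor $\sqrt2$. If $E$ is
real, with complexification $E_\CC$, then a basis of real-valued functions shows
that $\phi+i\psi\in\ga(I,E_\CC)$ if and only if $\phi,\psi\in\ga(I,E)$. Thus
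neither condition of Theorem~1.1a changes when the semigroup is complexified.
\end{remark}

\begin{lemma}\label{lem:random}
Let $(S_n)$ be a finite family in $\cB(E)$ such that
$\norm{\sum_n\ga_nS_ny}_{L^2(\Om,E)}\le M\norm{y}$ for all $y\in E$. Then, for
every choice of $y_n\in E$,
\[
\Norm{\sum_n\ga_nS_ny_n}_{L^2(\Om,E)}
\le\frac{2M}{\sqrt\pi}\,\Norm{\sum_n\ga_ny_n}_{L^2(\Om,E)}.
\]
\end{lemma}

\begin{proof}
Take a copy $(\ga_n')$ of $(\ga_n)$ on a second probability space, with
expectation $\EE'$. Put $Y:=\sum_k\ga_k'y_k$ and
$\sigma_n:=\overline{\ga_n'}/|\ga_n'|$. By independence,
$\EE'(\sigma_nY)=\frac{\sqrt\pi}{2}y_n$, so
\[
\frac{\sqrt\pi}{2}\sum_n\ga_nS_ny_n=\EE'\sum_n\sigma_n\ga_nS_nY.
\]
When $(\ga_n')$ is held fixed, $Y$ is a fixed vector and $(\sigma_n\ga_n)$ has the
same distribution as $(\ga_n)$. Jensen's inequality and Fubini's theorem
therefore give
\[
\frac{\pi}{4}\,\EE\Norm{\sum_n\ga_nS_ny_n}^2
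\le\EE'\,\EE\Norm{\sum_n\ga_nS_nY}^2\le M^2\,\EE'\norm{Y}^2. \qedhere
\]
\end{proof}

\section{Main results}

We first prove the inequality announced in the introduction and then iterate it.

\begin{proposition}\label{prop:step}
Let $\tau,M>0$. Suppose that every orbit lies in $\ga((0,2\tau),E)$ and that
$p(x):=\norm{T(\cdot)x}_{\ga((0,2\tau),E)}\le M\norm{x}$ for all $x\in E$. Then
\[
p(T(\tau)x)\le\frac{4M}{\sqrt{\pi\tau}}\,p(x),\qquad x\in E.
\]
\end{proposition}

\begin{proof}
The functions $h_n(t):=\frac1{2\sqrt\tau}e^{2\pi int/(4\tau)}$, $n\in\ZZ$, form an
orthonormal basis of $L^2(0,4\tau)$. Define $S_n\in\cB(E)$ by
\[
S_nx:=\int_0^{2\tau}h_n(t)T(t)x\,dt.
\]
Since extension by zero from $(0,2\tau)$ to $(0,4\tau)$ preserves the $\ga$-norm,
\begin{equation}\label{eq:coeff}
\Norm{\sum_{n\in\ZZ}\ga_nS_nx}_{L^2(\Om,E)}=p(x)\le M\norm{x},\qquad x\in E.
\end{equation}
The semigroup law and the identity $h_n(r)h_n(s)=\frac1{2\sqrt\tau}h_n(r+s)$ give
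\begin{equation}\label{eq:square}
2\sqrt\tau\,S_n^2x=\int_0^{2\tau}\!\!\int_0^{2\tau}h_n(r+s)T(r+s)x\,dr\,ds
=\int_0^{4\tau}h_n(t)\,w(t)T(t)x\,dt,
\end{equation}
where $w(t):=\min\{t,4\tau-t\}$. The function $wT(\cdot)x$ lies in
$\ga((0,4\tau),E)$ by \eqref{eq:mult} and \eqref{eq:sum}, because on
$(2\tau,4\tau)$ the orbit of $x$ is a translate of the orbit of $T(2\tau)x$. As
$w\ge\tau$ on $(\tau,3\tau)$, we obtain
\begin{align*}
\tau\,p(T(\tau)x)=\tau\,\norm{T(\cdot)x}_{\ga((\tau,3\tau),E)}
&\le\norm{wT(\cdot)x}_{\ga((0,4\tau),E)}\\
&=2\sqrt\tau\,\Norm{\sum_{n\in\ZZ}\ga_nS_n^2x}_{L^2(\Om,E)}
\le2\sqrt\tau\cdot\frac{2M}{\sqrt\pi}\,p(x).
\end{align*}
The first inequality is \eqref{eq:mult} with $g=\tau/w$. For the last one, use
\eqref{eq:coeff}, apply Lemma~\ref{lem:random} to $(S_n)_{|n|\le N}$ with
$y_n=S_nx$, and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1a]
The implication (b)$\Rightarrow$(a) is \eqref{eq:mult} with $g(t)=e^{-\eps t}$.

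Assume (a). The map $x\mapsto R_{T(\cdot)x}$ from $E$ to $\ga(L^2(\RR_+),E)$ has
closed graph, since $R_{T(\cdot)x}f$ depends continuously on $x$ when $f$ has
compact support, and such $f$ are dense. Hence there is an $M>0$ with
\[
\norm{T(\cdot)x}_{\ga(\RR_+,E)}\le M\norm{x},\qquad x\in E.
\]
Take $\tau:=25M^2$. Proposition~\ref{prop:step} gives
$p(T(\tau)x)\le\frac12p(x)$ for all $x\in E$, and so
$p(T(k\tau)x)\le2^{-k}M\norm{x}$ for $k=0,1,2,\dots$ Put $\eps:=1/(2\tau)$ and
split $\RR_+$ into the intervals $[k\tau,(k+1)\tau)$. By \eqref{eq:sum} and
\eqref{eq:mult},
\[
\norm{e^{\eps\cdot}T(\cdot)x}_{\ga(\RR_+,E)}
\le\sum_{k\ge0}e^{\eps(k+1)\tau}p(T(k\tau)x)
\le\sqrt e\,M\norm{x}\sum_{k\ge0}\Bigl(\frac{\sqrt e}{2}\Bigr)^k
\le10M\norm{x}.
\]
This proves (b).
\end{proof}

\begin{remark}
The proof gives $\eps=1/(50M^2)$ in every complex Banach space. Only the
numerical constant can be improved: for $T(t)=e^{-at}$ on $\CC$, with $a>0$, the
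best constant satisfies $M^2=1/(2a)$, and (b) requires $\eps<1/(2M^2)$. The same
summation also shows that (b) holds as soon as the hypothesis of
Proposition~\ref{prop:step} is satisfied for a single $\tau$ with
$16M^2<\pi\tau$.
\end{remark}

\begin{proof}[Proof of Theorem 1.1b]
As in \cite{HNV}, we translate between the two versions by the standard
existence criterion (\cite[Theorem 7.1]{NW05} and
\cite[Proposition 4.4]{NW06}): $\SCP{A}{B}$ has an invariant measure if and only
if the Pettis integral $f\mapsto\int_0^\infty T(t)Bf(t)\,dt$ defines a
$\ga$-radonifying operator from $L^2(\RR_+,H)$ to $E$.

The rank one operators are those of the form $B=[\,\cdot\,,h]_H\,x$ with
$\norm{h}=1$ and $x\ne0$. For such $B$, the operator in the criterion is
$R_{T(\cdot)x}P$, where $Pf:=[f(\cdot),h]_H$. The map
$P:L^2(\RR_+,H)\to L^2(\RR_+)$ is bounded and has the bounded right inverse
$g\mapsto g(\cdot)h$. By the ideal property, $\SCP{A}{B}$ therefore has an
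invariant measure exactly when $T(\cdot)x\in\ga(\RR_+,E)$. The same applies to
$A+\eps$, which generates $(e^{\eps t}T(t))_{t\ge0}$. Thus conditions (a) and (b)
are equivalent to their counterparts in Theorem~1.1a.
\end{proof}

\end{document}
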